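\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Critical point holes of random waves]{Critical point holes of random waves with curved spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability $p_R$ that a Gaussian wave in $\R^d$, with spectrum on a curved hypersurface, has no critical point in a ball of radius $R$. For $d\le4$, and so for Berry's wave in three-space, $-\log p_R$ has order $R^{d-1}\log R$. In every dimension the order is at least $R^{d-1}\log\log R$, and in large dimensions this smaller order is attained.
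\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a rare event in the geometry of random waves: the absence of critical points from a large ball. We aim to find the logarithm of its probability up to a constant factor.

The basic example is \emph{Berry's wave} \cite{Berry}, the centered stationary Gaussian field on $\R^d$ whose spectral measure is uniform on the unit sphere. It solves $\Delta f+f=0$ and is the standard model for high energy eigenfunctions of chaotic systems. A ball of radius $R$ typically contains of the order of $R^d$ critical points, although the wave has only about $R^{d-1}$ degrees of freedom there. For results on the typical behavior of critical points of Gaussian fields we refer to \cite{BCW,AGLS}.

Given a smooth stationary Gaussian field $f$ on $\R^d$, $d\ge2$, let
$$
p_R=\Prob\{\nabla f\ne0\text{ in }B_R\},\qquad
\tilde p_R=\Prob\{f\text{ has no local maximum in }B_R\},
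$$
so that $p_R\le\tilde p_R$. On the line, $p_R$ is a persistence probability for $f'$, cf. \cite{FFN}. For the planar Berry wave, the bound $p_R\le e^{-cR}$ follows from Priya's concentration theorem for nodal components \cite{Priya}, which builds on work of Nazarov and Sodin \cite{NS}.

The closest earlier work is that of Hegde \cite{Hegde}. He found the power of $R$ in $-\log p_R$ for wide classes of spectral measures. For Berry's wave in any dimension he proved
\begin{equation}\label{hegde}
cR^{d-1}\le-\log p_R\le CR^{d-1}\log R,
\end{equation}
see \cite[Example 1.6]{Hegde}. He left open whether logarithmic corrections occur, and posed this explicitly for the planar models.

We consider two questions, with the emphasis on $d\ge3$.

\begin{question}\label{q1}
Does either side of \eqref{hegde} give the true order for Berry's wave in $\R^d$?
\end{question}

The left side never does. In section \ref{sec:all} we show that $-\log\tilde p_R\ge cR^{d-1}\log\log R$ in all dimensions. In section \ref{sec:low} we show that the right side is the true order, for both $p_R$ and $\tilde p_R$, when $d\le4$. For Berry's wave with $d\ge5$ we do not determine the order.

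Both results hold for every field whose spectrum lies on a hypersurface of nonvanishing Gaussian curvature, in the sense of Definition \ref{def:curved}. This leads to the second question.

\begin{question}\label{q2}
Does a curved spectrum force the full factor $\log R$ in every dimension?
\end{question}

It does not. In section \ref{sec:high} we prove that for spectrum on a hyperbolic paraboloid of large dimension, $-\log p_R$ has exact order $R^{d-1}\log\log R$. Thus the bound of section \ref{sec:all} is optimal in this class, and the result of section \ref{sec:low} needs a restriction on the dimension.

Appendix \ref{app:gram} contains a random matrix estimate used in section \ref{sec:all}. Appendix \ref{app:F} constructs the function on which section \ref{sec:high} rests: its gradient is bounded below, yet its mean square is bounded.

Several of our tools are borrowed. Bounding $p_R$ from below by a shift and a small ball estimate, the shift in Corollary \ref{cor:log}, and the detection of maxima by comparing a center with a sphere all follow \cite{Hegde}. Lemma \ref{lem:gram} is a large values estimate of Hal\'asz--Montgomery type \cite{Mont}. The entropy of a planted model is estimated as in the theory of sparse detection \cite{IS}. Appendix \ref{app:gram} uses the decoupling argument of \cite{BT,Tropp1}. Linear subspaces in indefinite quadrics are a familiar source of counterexamples for oscillatory integrals \cite{Bourgain}.

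\subsection{Conventions}
We write $B_R$ for the open ball of radius $R$ about the origin, and put
$$N=R^{d-1}.$$
The radius $R$ is always large. Positive constants $c,C$ may depend on the law of $f$ and may change from line to line. In sections \ref{sec:all} and \ref{sec:low} they do not depend on the small parameter $\delta$ until it has been fixed, although the threshold for $R$ may.

We use the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}: if $X$ is an a.s. bounded centered Gaussian process with variances at most $\sigma^2$, then $\Prob\{\sup X>\E\sup X+t\}\le e^{-t^2/2\sigma^2}$. With a covering by unit balls it gives
\begin{equation}\label{sup}
\E\sup_{B_R}|\partial^\alpha f|\le C_\alpha\sqrt{\log R}.
\end{equation}

\section{Random waves with curved spectrum}

A \emph{patch} consists of a nonzero real $a\in C_c^\infty(\R^{d-1})$ and a map $\xi(\eta)=O(\eta,\psi(\eta))$. Here $O$ is an orthogonal matrix, and $\psi$ is smooth with $\det\nabla^2\psi\ne0$ near the support of $a$.

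\begin{definition}\label{def:curved}
A centered stationary Gaussian field $f$ of unit variance has \emph{curved spectrum} if, for finitely many patches $(a_\nu,\xi_\nu)$, its covariance is
$$
K(x)=\sum_\nu\re K^\nu(x),\qquad K^\nu(x)=\int a_\nu(\eta)^2e^{ix\cdot\xi_\nu(\eta)}\,d\eta .
$$
\end{definition}

A partition of unity by squares shows that Berry's wave has curved spectrum. From now on $f$ is any such field. Its sample paths are smooth.

\subsection{Decay of the covariance}
By stationary phase \cite[Ch. VIII]{Stein},
\begin{equation}\label{decay}
|\partial^\alpha K^\nu(x)|\le C_\alpha(1+|x|)^{-(d-1)/2}.
\end{equation}
Write $x=(x',x_d)$ in the coordinates of the patch $\nu$. When $|x'|\ge C|x_d|$ the phase has no stationary point and $K^\nu$ decays rapidly. Hence, for $\Lambda\ge1$ and $|x_d|\le\Lambda$,
\begin{equation}\label{slab}
|K^\nu(x)|\le C\,w_\Lambda(|x|),\qquad w_\Lambda(t):=(1+t)^{-(d-1)/2}(1+t/\Lambda)^{-2d}.
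\end{equation}
We fix $\varrho$ such that $|K(x)|\le1/2$ for $|x|\ge\varrho$, and let $\|u\|_z=\sup_{|x-z|\le\varrho}|u(x)|$. The Sobolev inequality gives
\begin{equation}\label{sob}
\|u\|_z^2\le C\sum_{|\alpha|\le d}\int_{B_{2\varrho}}|\partial^\alpha u(z+x)|^2\,dx .
\end{equation}

\subsection{Gram matrices}
For complex $g\in L^2(\R^{d-1})$ let
$$\EE_\nu g(x)=\int a_\nu(\eta)g(\eta)e^{ix\cdot\xi_\nu(\eta)}\,d\eta .$$
The Cameron--Martin space $\HH$ of $f$ consists of the functions $h=\sum_\nu\re\EE_\nu g_\nu$, and $\|h\|^2$ is the least value of $\sum\|g_\nu\|_2^2$. With $K_z=K(\cdot-z)$ we have $\langle h,K_z\rangle=h(z)$. Translations are isometries of $\HH$, and derivatives are bounded operators on it.

For a finite set $Y\subset\R^d$ let $\Gamma_Y=(K(y-y'))_{y,y'\in Y}$. Its operator norm is $\sup_{\|h\|\le1}\sum_Yh(y)^2$. Applying this to translates of derivatives of $h$ and using \eqref{sob}, we get
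\begin{equation}\label{bessel}
\sum_{y\in Y}\|h\|_y^2\le C\|\Gamma_Y\|\,\|h\|^2 .
\end{equation}

\begin{lemma}\label{lem:gram}
If $Y\subset B_R$ and $1\le\Lambda\le R$, then
$$
\|\Gamma_Y\|\le\frac{CR}{\Lambda}\max_{y\in Y}\sum_{y'\in Y}w_\Lambda(|y-y'|).
$$
In particular, $\|\Gamma_{\Z^d\cap B_R}\|\le CR$.
\end{lemma}

\begin{proof}
It suffices to bound $\sum_Y|\EE_\nu g(y)|^2$ for one patch. Cut $B_R$ into at most $CR/\Lambda$ slabs of thickness $\Lambda$ in the coordinate $x_d$ of that patch. Let $T$ send $g$ to the values of $\EE_\nu g$ at the points of $Y$ in one slab. Then $TT^*$ has entries $K^\nu(y-y')$, so \eqref{slab} and Schur's test bound $\|T\|^2$. Now sum over the slabs. For the last claim take $\Lambda=1$.
\end{proof}

\subsection{Creating a hole by a shift}

\begin{prop}\label{prop:shift}
Fix $C_0$ and let $R^{-C_0}\le t\le1$. If $h\in\HH$ and $|\nabla h|\ge2t$ on $B_R$, then
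$$-\log p_R\le\tfrac12\|h\|^2+CN\log\frac{\log R}{t}.$$
\end{prop}

\begin{proof}
The Cameron--Martin formula, applied to a symmetric event, gives
$$p_R\ge e^{-\|h\|^2/2}\Prob\{\textstyle\sup_{B_R}|\nabla f|\le t\}.$$
Let $(e_m)_{m\in\Z^{d-1}}$ be the Fourier basis of a cube containing the supports of all $a_\nu$. In law, $f=\sum_{\nu,m}\re(\zeta_{\nu m}\EE_\nu e_m)$, where the real and imaginary parts of the $\zeta_{\nu m}$ are independent standard Gaussians. For $|m|>CR$, integration by parts gives $|\nabla\EE_\nu e_m|\le C_M|m|^{-M}$ on $B_R$ for every $M$.

Thus $f=f_1+f_2$ with independent summands, where $f_1$ involves $n\le CN$ Gaussians and $\sup_{B_R}|\nabla f_2|\le t/2$ with probability at least $1/2$. By \eqref{sup} and Jensen's inequality, $\sup_{B_R}|\nabla f_1|\le\log R$ with probability at least $1/2$. The standard Gaussian measure $\gamma$ on $\R^n$ satisfies $\gamma(sA)\ge s^n\gamma(A)$ for $0<s\le1$. Take $s=t/(2\log R)$.
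\end{proof}

\begin{cor}\label{cor:log}
We have $-\log p_R\le CN\log R$.
\end{cor}

\begin{proof}
In one patch, choose $\eta_0$ with $a(\eta_0)\ne0$ and a vector $e$ such that $\xi_0=\xi(\eta_0)$ and $\tau=\partial_e\xi(\eta_0)$ are linearly independent and $|\tau|=1$. This is possible because the patch is not contained in a line. The function $u=(2R+\tau\cdot x)\cos(\xi_0\cdot x)$ satisfies $|\nabla u|\ge c$ on $B_R$.

Let $\varphi$ be a smooth approximate identity at $\eta_0$ of width $R^{-5}$, and define $g$ by $ag=2R\varphi+i\partial_e\varphi$. Then $\re\EE g-u\to0$ in $C^1(B_R)$, and $\|g\|_2\le R^C$. Apply Proposition \ref{prop:shift} to $h=R^{-C}\re\EE g$.
\end{proof}

\section{Using planted peaks to bound $\tilde p_R$ in every dimension}\label{sec:all}

\subsection{Definitions and the main result}

\begin{theorem}\label{thm:all}
For every $d\ge2$ and every field with curved spectrum,
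$$cR^{d-1}\log\log R\le-\log\tilde p_R\le-\log p_R\le CR^{d-1}\log R .$$
\end{theorem}

Only the first inequality remains to be proved. A perturbation of size $\sigma$ has peaks of height about $\sigma\sqrt{\log R}$, and removing them will cost $cN$ at each dyadic value of $\sigma$ between $(\log R)^{-1/4}$ and $1$.

Let $0<\delta\le1$ and put
$$
\lambda^2=\tfrac14\log R,\qquad D=(R\lambda^2/\delta)^{1/d},\qquad\varepsilon=R/D^d=\delta/\lambda^2 .
$$
Enumerate $D\Z^d\cap B_{R/2}$ as $x_1,\dots,x_n$, and let $X_j$ be the set of integer points within distance $D/4$ of $x_j$. Then $n\asymp(R/D)^d=\varepsilon N$ and $|X_j|\asymp D^d$. For any choice of $z_i\in X_i$ and any $j$,
\begin{equation}\label{sparse1}
\sum_{i\ne j}|z_i-z_j|^{-(d-1)}\le CD^{1-d}\cdot R/D=C\varepsilon .
\end{equation}

We pass to finite dimensions. Put $X=\bigcup X_j$. Let $V\subset\HH$ be a finite-dimensional subspace containing $K_z$ for all $z\in X$, and let $w$ be the projection of $f$ on $V$. Its law is the standard Gaussian measure $\gamma$ of $V$. Orthonormal expansions of $f$ converge a.s. uniformly on $B_R$, so we can take $V$ so large that $\Prob\{\sup_{B_R}|f-w|>1/2\}\le\tilde p_R/2$. Define the closed set
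$$
U=\Big\{u\in V:\ u(z)\le1+\max_{|x-z|=\varrho}u(x)\ \text{ for all }z\in X\Big\}.
$$
If $f$ has no local maximum in $B_R$, then $f(z)\le\max_{|x-z|=\varrho}f(x)$ for all $z\in X$. Therefore
\begin{equation}\label{pU}
\tilde p_R\le2\gamma(U).
\end{equation}

\subsection{The distance to a hole}
Distances in $V$ are measured in the norm of $\HH$.

\begin{prop}\label{prop:dist}
The parameter $\delta$ can be fixed so that the following holds. If $g\in V$ satisfies $\sum_{z\in X}\|g\|_z^2\le R^d(\log R)^{1/4}$ and $(\log R)^{-1/2}\le\sigma^2\le1$, then
$$\E\dist(g+\sigma w,U)\ge c\,\sigma\sqrt N .$$
\end{prop}

\begin{proof}
Choose $z_j$ uniformly in $X_j$ and signs $s_j=\pm1$ uniformly, independently of each other and of $w$. Put $v=\sum_js_jK_{z_j}$ and $\Gamma=\Gamma_{\{z_1,\dots,z_n\}}$. Lemma \ref{lem:random} of Appendix \ref{app:gram} shows that $\E\|\Gamma\|\le C$.

\smallskip\noindent{\bf Step 1.}
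We first estimate the distance for the planted field $u=g+\sigma(w+\lambda v)$. Call $j$ \emph{good} if
$$
s_j=1,\qquad\|g\|_{z_j}\le\frac{\sigma\lambda}{40},\qquad\|w\|_{z_j}\le\frac\lambda{40},\qquad\|v-s_jK_{z_j}\|_{z_j}\le\frac1{40}.
$$
By Markov's inequality, the expected number of $j$ violating the second condition is at most $CD^{-d}R^d(\log R)^{1/4}/(\sigma\lambda)^2=o(n)$. Next, $\E\|w\|_{z_j}^2\le C$. Finally, averaging over the signs and using \eqref{sob}, \eqref{decay} and \eqref{sparse1} gives $\E\|v-s_jK_{z_j}\|_{z_j}^2\le C\varepsilon=o(1)$. So the number $G$ of good indices has mean at least $n/3$. As $G\le n$, we get $\Prob\{G\ge n/6\}\ge1/6$.

For good $j$,
$$u(z_j)-\max_{|x-z_j|=\varrho}u(x)\ge\sigma\lambda\Big(\frac12-\frac6{40}\Big).$$
Since $\sigma\lambda\to\infty$, any $h\in V$ with $u+h\in U$ has $\|h\|_{z_j}\ge\sigma\lambda/8$ for every good $j$. By \eqref{bessel}, $\dist(u,U)^2\ge c\sigma^2\lambda^2G/\|\Gamma\|$. Markov's inequality for $\|\Gamma\|$ now gives
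\begin{equation}\label{planted}
\E\dist(u,U)\ge c\sigma\lambda\sqrt n\ge c\sigma\sqrt{\delta N}.
\end{equation}

\smallskip\noindent{\bf Step 2.}
Let $\mu$ be the law of $w+\lambda v$, and let $v'=\sum s_j'K_{z_j'}$ be an independent copy of $v$. The density of $\mu$ with respect to $\gamma$ at $y$ is $\E_{v'}\exp(\lambda\langle v',y\rangle-\lambda^2\|v'\|^2/2)$. Jensen's inequality in $w$, and then in $v$, bounds the relative entropy:
\begin{align*}
H(\mu|\gamma)&\le\E_v\log\E_{v'}e^{\lambda^2\langle v,v'\rangle}
=\sum_j\E_v\log\E_{z_j'}\cosh\big(\lambda^2v(z_j')\big)\\
&\le\sum_j\log\E\prod_i\cosh\big(\lambda^2K(z_i-z_j')\big).
\end{align*}
By \eqref{decay} and \eqref{sparse1}, the factors with $i\ne j$ have product at most $e^{C\lambda^4\varepsilon}$. Since $|K|\le1$, the factor with $i=j$ has mean at most
$$1+e^{\lambda^2}\,\E K(z_j-z_j')^2\le1+CR^{1/4}D^{1-d}\le2 .$$
Hence $H(\mu|\gamma)\le n(C\lambda^4\varepsilon+1)\le C\delta^2N$.

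\smallskip\noindent{\bf Step 3.}
By Talagrand's transportation inequality \cite{Tal}, the means of a $\sigma$-Lipschitz function under $\mu$ and $\gamma$ differ by at most $\sigma\sqrt{2H(\mu|\gamma)}$. Applying this to $y\mapsto\dist(g+\sigma y,U)$ and using \eqref{planted}, we find that
$$\E\dist(g+\sigma w,U)\ge\sigma\sqrt N\,(c\sqrt\delta-C\delta).$$
It remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Put $I=-\log\gamma(U)$. This is the relative entropy of $\gamma(\cdot\,|\,U)$ with respect to $\gamma$. By \eqref{pU} it suffices to show that $I\ge cN\log\log R$, so we may assume that $I\le N\log\log R$.

We use F\"ollmer's representation of entropy, see \cite[Theorem 2]{Lehec}. On some filtered probability space there are a standard Brownian motion $W_t$ in $V$ and an adapted process $b_t$ such that $Y_t=W_t+\int_0^tb_s\,ds$ satisfies
$$Y_1\sim\gamma(\cdot\,|\,U),\qquad\E\int_0^1\|b_s\|^2ds=2I .$$
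By \eqref{bessel} and Lemma \ref{lem:gram},
$$\E\sum_{z\in X}\|Y_t\|_z^2\le CR^d+CRI\le CR^d\log\log R .$$
So, for each $t$, the function $g=Y_t$ satisfies the hypothesis of Proposition \ref{prop:dist} with probability at least $1/2$.

The increment $W_1-W_t$ is independent of $Y_t$ and has the law of $\sqrt{1-t}\,w$. Moreover, $Y_t+(W_1-W_t)+\int_t^1b_s\,ds\in U$. Consequently
$$
\E\Big\|\int_t^1b_s\,ds\Big\|^2\ge c(1-t)N\qquad\text{whenever }1-t\ge(\log R)^{-1/2}.
$$
Hardy's inequality now yields
$$
8I\ge\int_0^1\frac1{(1-t)^2}\,\E\Big\|\int_t^1b_s\,ds\Big\|^2dt\ge cN\int_{(\log R)^{-1/2}}^1\frac{ds}s=\frac c2N\log\log R .
$$
\qed

\section{Dimension $d\le4$}\label{sec:low}

\subsection{Statement of the result}

\begin{theorem}\label{thm:low}
Let $2\le d\le4$. For every field with curved spectrum, and in particular for Berry's wave,
$$-\log p_R\asymp-\log\tilde p_R\asymp R^{d-1}\log R .$$
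\end{theorem}

A function without local maxima increases along long paths. Unless it becomes very large along them, it must be nearly constant over many stretches, which is improbable. We first rule out large values.

\subsection{Large values along paths}
Fix $C_0$, and call a finite set $Y\subset B_R$ \emph{admissible} if every ball of radius $t$ contains at most $C_0(1+t+t^d/R)$ of its points. Put
$$A=R^{1/(d-1)-1/40}.$$

\begin{lemma}\label{lem:large}
Let $2\le d\le4$. Outside an event of probability $\exp(-cN\log^2R)$, every admissible set contains at most $N/\log R$ points at which $|f|>A$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:gram} with $\Lambda=R^{2/(d+1)}$. Summing over dyadic $t\ge1$, we obtain
$$
\|\Gamma_Y\|\le CR^{\frac{d-1}{d+1}}\sum_t(t+t^d/R)\,w_\Lambda(t).
$$
This is at most $CR^{2/3}$, $CR^{1/2}\log R$ and $CR^{3/5}$ for $d=2,3,4$ respectively. In each case it is at most $\sigma^2:=R^{2/(d-1)-1/16}$.

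Let $\Psi$ be the supremum of $(\sum_Yf(y)^2)^{1/2}$ over admissible $Y$. It is the supremum of a Gaussian process with variances at most $\sigma^2$. Since $|Y|\le CN$, \eqref{sup} gives $\E\Psi\le C\sqrt{N\log R}$. By Borell--TIS, $\Psi\le\sigma\sqrt N\log R$ outside an event of the stated probability. Finally, $\sigma^2/A^2=R^{-1/80}$.
\end{proof}

\begin{remark}
The proof requires $\frac{d-1}{d+1}<\frac2{d-1}$, which holds exactly when $d\le4$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:low}}
By Corollary \ref{cor:log} it suffices to show that $\tilde p_R\le e^{-cN\log R}$. Let $0<\delta\le1$ and put
$$
L=R^{1/1000},\qquad\epsilon=R^{-1/50},\qquad q=601,\qquad\ell=\Big(\frac R{\delta L}\Big)^{1/(d-1)} .
$$
Tile $\R^d$ by closed cubes $Q$ of side $1/L$, with centers $z_Q$, and let $M_Q=\max_Qf$. Distances between cubes will mean distances between their centers.

We work on the event that $f$ has no local maximum in $B_R$, that Lemma \ref{lem:large} applies with the constant $C_0$ arising in Step 2, and that
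\begin{equation}\label{taylor}
\sup_{B_R}|\nabla^{5001}f|\le R^4 .
\end{equation}
By Borell--TIS, the last two conditions fail with probability at most $2\exp(-cN\log^2R)$.

\smallskip\noindent{\bf Step 1.}
We extract increasing chains of cubes. If $Q\subset B_R$, a point at which $M_Q$ is attained is not a local maximum. Hence some cube $Q'$ touching $Q$ has $M_{Q'}>M_Q$. Starting from any cube, we thus get a path of touching cubes along which $M_Q$ strictly increases, and which continues until it meets the boundary of $B_R$.

Start such a path at each $x\in\ell\Z^d\cap B_{R/2}$. Let $k=\lfloor\ell/(100qL)\rfloor$. For $1\le j\le k$, let $Q_{j,1}$ be the first cube of the path at distance at least $10qLj$ from $x$. For $2\le i\le q$, let $Q_{j,i}$ be the first later cube at distance at least $2(i-1)L$ from $Q_{j,1}$. We call $(Q_{j,1},\dots,Q_{j,q})$ a \emph{group}.

Between $Q_{j,1}$ and $Q_{j,q}$ the path stays within $2qL$ of $Q_{j,1}$. So each group is completed before the next one begins, and the intervals $[M_{Q_{j,1}},M_{Q_{j,q}}]$, $1\le j\le k$, are disjoint. All these cubes lie within $\ell/4$ of $x$.

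The total number of groups is
$$n_0\asymp(R/\ell)^d\,\ell/L=\delta N .$$
Their centers form an $L$-separated set $Z$. A ball of radius $t\le\ell$ meets boundedly many of the balls $B(x,\ell/4)$, and contains at most $C(1+t/L)$ points of $Z$ in each. A ball of radius $t\ge\ell$ contains at most $C(t/\ell)^d\ell/L$ points of $Z$. Hence every ball of radius $t$ contains at most $C(1+t/L+\delta t^d/R)$ points of $Z$. A dyadic summation over $L\le t\le4R$ gives, for each $z\in Z$,
\begin{equation}\label{sparse2}
\sum_{z'\in Z\setminus\{z\}}|z-z'|^{-(d-1)}\le C\Big(\frac{\log R}L+\delta\Big)\le C\delta .
\end{equation}

\smallskip\noindent{\bf Step 2.}
We show that most groups are nearly level. Choose in each cube of each group a point where $M_Q$ is attained. By Step 1 these points form an admissible set, for a suitable fixed $C_0$. By Lemma \ref{lem:large}, only $o(n_0)$ groups contain a cube with $|M_Q|>A$.

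The other groups of one path give disjoint subintervals of $[-A,A]$. At most $2A/\epsilon$ of these are longer than $\epsilon$, and
$$2A/\epsilon=2R^{1/(d-1)-5/1000},\qquad k\ge cR^{1/(d-1)-2/1000}.$$
So there are at least $n:=\lceil n_0/2\rceil$ groups within each of which the numbers $M_Q$ differ by at most $\epsilon$.

Call a list of $n$ groups of $q$ cubes in $B_R$ a \emph{configuration} if its centers are distinct and satisfy \eqref{sparse2}, and every cube is within $2qL$ of the first cube of its group. The number of configurations is at most
\begin{equation}\label{count}
\big[(CRL)^d(CL^2)^{d(q-1)}\big]^n\le R^{(5+0.008(q-1))n}.
\end{equation}

\smallskip\noindent{\bf Step 3.}
We bound the probability that a fixed configuration is nearly level. Orthonormalize the derivatives of $f$ at $z$ of order at most $5000$, beginning with $f(z)$. This gives a standard Gaussian vector $J(z)\in\R^m$ with $J_1(z)=f(z)$, whose entries are fixed constant coefficient differential operators applied to $f$. The Taylor polynomial of $f$ at $z$ equals $\sum_aJ_a(z)P_a(x-z)$ a.s., for fixed polynomials $P_a$ with $P_1(0)=1$. Define
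$$\Phi(y)=\max_{|x|_\infty\le1/(2L)}\sum_ay_aP_a(x),\qquad y\in\R^m .$$
By \eqref{taylor}, $|M_Q-\Phi(J(z_Q))|\le\epsilon$.

The function $\Phi$ is $C$-Lipschitz. As $P_1\ge1/2$ on the small cube, $\Phi(y+te_1)\ge\Phi(y)+t/2$ for $t\ge0$. Thus for a standard Gaussian vector $G$, any $y$, and any interval $\mathcal I$,
\begin{equation}\label{density}
\Prob\{\Phi(y+G/\sqrt2)\in\mathcal I\}\le C|\mathcal I| .
\end{equation}

Let $\mathbf J$ be the vector of all $J(z_Q)$ in the configuration, and $\Sigma$ its covariance matrix. Let $\mathcal L(t)$ be the set of vectors $(y_Q)$ for which the numbers $\Phi(y_Q)$ differ by at most $t$ within each group. We must bound $\Prob\{\mathbf J\in\mathcal L(3\epsilon)\}$.

By \eqref{decay} and \eqref{sparse2}, $\|\Sigma-\mathrm{Id}\|_{\rm HS}^2\le C\delta n$. We now fix $\delta$ so small that $\Sigma$ has $r\le n/2$ eigenvalues below $1/2$. Let $\zeta$ be an independent standard Gaussian vector in the span of the corresponding eigenvectors. Since $r\le CR^3$,
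$$\Prob\{|\zeta|\le\epsilon\}\ge\Big(\frac\epsilon{3\sqrt r}\Big)^r\ge R^{-n},$$
and this is trivial if $r=0$. The covariance of $\mathbf J+\zeta$ is at least $\frac12\mathrm{Id}$. So, in law, $\mathbf J+\zeta$ is the sum of $\mathbf G/\sqrt2$, with $\mathbf G$ standard, and an independent vector. Condition on the latter and on the part of $\mathbf G$ belonging to the first cube of each group. Then \eqref{density} gives
\begin{equation}\label{level}
R^{-n}\Prob\{\mathbf J\in\mathcal L(3\epsilon)\}\le\Prob\{\mathbf J+\zeta\in\mathcal L(C\epsilon)\}\le(C\epsilon)^{(q-1)n}.
\end{equation}

Combining \eqref{count} and \eqref{level}, and recalling that $q-1=600$, we conclude that
$$
\tilde p_R\le R^{(6-0.012(q-1)+o(1))n}+2e^{-cN\log^2R}\le R^{-n}+2e^{-cN\log^2R}.
$$
Since $n\ge cN$, the theorem follows. \qed

\section{Large dimensions}\label{sec:high}

\subsection{Definitions and the main result}
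Let $k=162$ and $d\ge2k+1=325$. Write
$$\eta=(\eta_1,\eta_2,\eta_3)\in\R^k\times\R^k\times\R^{d-1-2k},$$
and correspondingly $x=(x_1,x_2,x_3,x_4)$ with $x_4\in\R$. We consider the hyperbolic paraboloid
\begin{equation}\label{hyp}
\xi(\eta)=(\eta,\ 1+\eta_1\cdot\eta_2+|\eta_3|^2).
\end{equation}
Its Gaussian curvature does not vanish.

\begin{theorem}\label{thm:high}
Let $d\ge325$, and let $f$ have curved spectrum with one patch of the form \eqref{hyp}, where $a(0)\ne0$. Then
$$-\log p_R\asymp-\log\tilde p_R\asymp R^{d-1}\log\log R .$$
\end{theorem}

We have not tried to optimize the number $325$. The spectrum may be confined to arbitrarily small neighborhoods of two antipodal unit vectors, so the effect is not caused by low frequencies.

The following proposition is proved in Appendix \ref{app:F}.

\begin{prop}\label{prop:F}
There is $F\in C^\infty(\R^{162})$ such that $|\nabla F|\ge1$ everywhere, $\nabla^{22}F$ is bounded, and $\int_{B_R}F^2\le CR^{162}$ for all $R\ge1$.
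\end{prop}

\subsection{Proof of Theorem \ref{thm:high}}
By Theorem \ref{thm:all} and Proposition \ref{prop:shift}, it is enough to find $h\in\HH$ with $\|h\|^2\le CN$ and $|\nabla h|\ge1/5$ on $B_R$. Fix $0<\kappa\le1$ such that $|a|\ge c$ when $|\eta_1|,|\eta_2|,|\eta_3|\le\kappa$.

\smallskip\noindent{\bf Step 1.}
We make $F$ band-limited. Let $\varphi$ be a real Schwartz function on $\R^k$ of integral $1$, whose Fourier transform is supported in $B_\kappa$ and constant near the origin. Its moments of positive order vanish, so by Taylor's formula
$$|\nabla F*\varphi-\nabla F|\le C\sup|\nabla^{22}F| .$$
Replacing $F$ by $TF(\cdot/T)$ with a large constant $T$, we may assume that the right side is at most $1/4$.

Put $G=(F1_{B_{2R}})*\varphi$. As $F$ grows at most polynomially, $\nabla G-\nabla F*\varphi\to0$ uniformly on $B_R$. Thus $|\nabla G|\ge1/2$ on $B_R$. We can write $G(y)=\int\hat G(\eta_1)e^{iy\cdot\eta_1}d\eta_1$, where $\hat G$ is supported in $B_\kappa$ and $\|\hat G\|_2^2\le CR^k$.

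\smallskip\noindent{\bf Step 2.}
We place $G$ on the two rulings of the paraboloid. Let $\omega$ be a Schwartz function on $\R^k$ with $\int\omega(\eta_2)e^{iy\cdot\eta_2}d\eta_2=1$ for $|y|\le2$. Let $\pi$ be the uniform probability density on $\{|\eta_3|\le1/(2R)\}$; it is omitted if $d=2k+1$. Define $g_1$ by
$$a(\eta)g_1(\eta)=\hat G(\eta_1)\cdot R^k\omega(R\eta_2)1_{|\eta_2|\le\kappa}\cdot\pi(\eta_3),$$
with $g_1=0$ where the right side vanishes. Define $g_2$ in the same way with $\eta_1$ and $\eta_2$ exchanged on the right. Then
$$\|g_i\|_2^2\le CR^k\cdot R^k\cdot R^{d-1-2k}=CN .$$

Removing the indicator changes $\EE g_1$ and its gradient by $O(R^{-M})$ for every $M$. Without it, the integral in $\eta_2$ equals $1$ for $x\in B_R$, because $|x_2+x_4\eta_1|\le2R$. Therefore, up to $o(1)$ in $C^1(B_R)$,
$$\EE g_1=\theta\,G(x_1),\qquad\EE g_2=\theta\,G(x_2),$$
where
$$\theta=e^{ix_4}\int\pi(\eta_3)e^{i(x_3\cdot\eta_3+x_4|\eta_3|^2)}d\eta_3 .$$
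The phase in this integral is at most $1$ in absolute value, so $|\theta|\ge1/2$. Also, $\theta$ does not depend on $x_1$ or $x_2$.

Let $h=\re\EE(g_1-ig_2)$. Then $\|h\|^2\le CN$, and on $B_R$
$$(\nabla_{x_1}h,\nabla_{x_2}h)=\big(\re\theta\ \nabla G(x_1),\ \im\theta\ \nabla G(x_2)\big)+o(1).$$
This vector has length at least $1/4-o(1)$. \qed

\section{Conclusion}
For Gaussian waves with curved spectrum, the cost $-\log p_R$ of a critical point hole lies between constant multiples of $R^{d-1}\log\log R$ and $R^{d-1}\log R$. Both orders occur:
\begin{itemize}
\item[i)] the larger one for every such wave in dimension $d\le4$;
\item[ii)] the smaller one for the hyperbolic paraboloids of section \ref{sec:high}.
\end{itemize}
In both cases, excluding local maxima alone has the same order of cost as excluding all critical points.

\subsection{Further questions}
The main remaining case is Berry's wave for $d\ge5$. The construction of section \ref{sec:high} uses affine subspaces in the spectrum, and a sphere has none. By Proposition \ref{prop:shift}, the factor $\log R$ would be lost for Berry's wave if there were $h\in\HH$ with $\|h\|^2\le R^{d-1+o(1)}$ and $|\nabla h|\ge1$ on $B_R$. We do not know whether such solutions of the Helmholtz equation exist in any dimension.

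It would also be interesting to find the least dimension in which Theorem \ref{thm:low} fails for some curved spectrum, and the leading constant for Berry's wave in $\R^3$.

\appendix

\section{The Gram matrix of random sites}\label{app:gram}

We keep the notation of section \ref{sec:all}.

\begin{lemma}\label{lem:random}
If the points $z_j\in X_j$ are independent and uniform, then $\E\|\Gamma\|\le C$.
\end{lemma}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp2}: for independent random vectors $u_j$ in dimension at most $n$ with $|u_j|^2\le\beta$,
$$\E\Big\|\sum u_ju_j^T\Big\|\le2\Big\|\sum\E u_ju_j^T\Big\|+\beta\log n .$$

For $S\subset\{1,\dots,n\}$, let $\Gamma^S$ be obtained from $\Gamma$ by keeping the entries with row in $S$ and column outside $S$, and setting the others to zero. The average of $\Gamma^S$ over all $S$ is $(\Gamma-\mathrm{Id})/4$. Hence $\E\|\Gamma\|\le1+4\max_S\E\|\Gamma^S\|$.

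Fix $S$ and condition on $Y=\{z_i:i\in S\}$. The columns $u_j=(K(z_i-z_j))_{i\in S}$, $j\notin S$, are independent, and $|u_j|^2\le C\varepsilon$ by \eqref{decay} and \eqref{sparse1}. For a unit vector $(c_i)_{i\in S}$, the function $h=\sum c_iK_{z_i}$ has $\|h\|^2\le\|\Gamma_Y\|$. By Lemma \ref{lem:gram},
$$
\sum_{j\notin S}\E(c\cdot u_j)^2\le CD^{-d}\sum_{z\in\Z^d\cap B_R}h(z)^2\le C\varepsilon\|\Gamma_Y\| .
$$
Since $\|\Gamma_Y\|\le\|\Gamma\|$, we obtain $\E\|\Gamma^S\|^2\le C\varepsilon(\E\|\Gamma\|+\log R)$. Now $\varepsilon\log R\le4$, so the finite number $x=\E\|\Gamma\|$ satisfies $x\le1+C\sqrt{1+x}$. The lemma follows.
\end{proof}

\section{A function of bounded mean square with gradient bounded below}\label{app:F}

Here we prove Proposition \ref{prop:F}. The function is built on a rapidly increasing sequence of scales. Each scale supplies the gradient on the rare set where the smaller ones fail to do so. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

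\subsection{One scale}

\begin{lemma}\label{lem:Z}
For large $L$ there is $Z_L\in C^\infty(\R^{81})$ with the following properties, where the constants do not depend on $L$.
\begin{itemize}
\item[i)] $|Z_L|\le2$, and $|\nabla^mZ_L|\le C_mL^{-m}$ for all $m$.
\item[ii)] $|\nabla Z_L|\ge L^{-4}$ wherever $|Z_L|\le1/2$.
\item[iii)] The set $\{t\in[-R,R]^{81}:|Z_L(t)|>81/L\}$ has measure at most $CR^{81}L^{-41}$, and it is empty if $R\le L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta_i=t_i/L^2$ and $n_\pm=\sum_{i=1}^{81}\chi\big(L^2(1\mp\sin\theta_i)\big)$. Let $\Theta(x)=\chi(42-x)$, which increases from $0$ on $x\le40$ to $1$ on $x\ge41$. Define
$$Z_L=\Theta(n_+)-\Theta(n_-)+L^{-1}\sum_{i=1}^{81}\sin\theta_i .$$

Where $L^2(1\mp\sin\theta_i)\le2$ we have $|\cos\theta_i|\le2/L$. There the $m$-th derivative of $L^2(1\mp\sin\theta_i)$ in $t_i$ is at most $2L^{-m}$ for $m\ge1$. This gives i).

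Suppose that $|\cos\theta_i|<1/L$ for all $i$. Then $n_+$ and $n_-$ are integers with sum $81$, so $|Z_L|\ge1-81/L>1/2$. Hence, where $|Z_L|\le1/2$, some $i$ has $|\cos\theta_i|\ge1/L$. As a function of the numbers $\sin\theta_i$, $Z_L$ has all partial derivatives at least $1/L$. This gives ii).

If $|Z_L|>81/L$, then $1-|\sin\theta_i|<2L^{-2}$ for at least $41$ indices $i$. For each $i$ this confines $t_i$ to a subset of $[-R,R]$ of measure at most $CR/L$, which is empty if $R\le L^2$. This gives iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:F}}
Let $L_0$ be large and $L_{j+1}=L_j^5$. Write $x=(x^{(0)},x^{(1)})\in\R^{81}\times\R^{81}$, and put
$$z_j(x)=Z_{L_j}(x^{(j\bmod2)}),\qquad j\ge0 .$$
Thus consecutive scales use different blocks of variables. For $0\le s<j$ define
$$
c_{j,s}=\chi(4^{j-s}|z_j|),\qquad\alpha_s=\prod_{j>s}c_{j,s},\qquad V_s=L_{s+1}^4(12z_s+z_{s+1}),
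$$
and let $\alpha_{-1}=0$. We have $0\le\alpha_{s-1}\le\alpha_s\le1$ and $|V_s|\le26L_s^{20}$.

We may assume that $81/L_j\le4^{-j}$. Then $c_{j,s}\ne1$ implies $|z_j|>81/L_j$. By Lemma \ref{lem:Z} iii), on a bounded set this can happen for only finitely many $j$. So the products are locally finite, and so is the sum in
$$F=2\sum_{s\ge0}(\alpha_s-\alpha_{s-1})V_s .$$

\smallskip\noindent{\bf Step 1.}
We bound the size of $F$ and of its derivatives. For $s\ge1$, the $s$-th term vanishes unless $\alpha_{s-1}\ne1$, which requires $|z_j|>81/L_j$ for some $j\ge s$. This set has measure at most $CR^{162}L_s^{-41}$ in $B_R$. The norm of the $s$-th term in $L^2(B_R)$ is therefore at most $CR^{81}L_s^{-1/2}$. These bounds are summable, and the term $s=0$ is bounded. Hence $\int_{B_R}F^2\le CR^{162}$.

By Lemma \ref{lem:Z} i), $|\nabla^mc_{j,s}|\le C_m(4^{j-s}/L_j)^m$. The Leibniz rule gives
$$|\nabla^m\alpha_s|\le C_m\Big(\sum_{j>s}4^{j-s}/L_j\Big)^m\le C_mL_{s+1}^{-m}.$$
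So the $s$-th term has derivatives of order $22$ bounded by $CL_s^{20-22}$, and $\nabla^{22}F$ is bounded.

\smallskip\noindent{\bf Step 2.}
We bound the gradient from below. Fix $x$, and let $n\ge0$ be the least integer such that
$$|z_j(x)|\le2\cdot4^{n-j}\qquad\text{for all }j>n .$$
Near $x$ we have $\alpha_s=0$ for $s<n$, by minimality, and $\alpha_s=1$ for $s>n$. Hence, near $x$,
$$F/2=\alpha_nV_n+(1-\alpha_n)V_{n+1}.$$

Let $\nabla'$ be the gradient in the block of variables used by $z_{n+1}$. It annihilates $z_n$ and $z_{n+2}$. Write $\alpha_n=c_{n+1,n}\beta$, where $\beta=\prod_{j\ge n+2}c_{j,n}$. Then
$$\nabla'F/2=\Omega\,\nabla'z_{n+1}+(V_n-V_{n+1})\,c_{n+1,n}\nabla'\beta,$$
where
$$
\Omega=\alpha_nL_{n+1}^4+12(1-\alpha_n)L_{n+2}^4+4\beta\,|\chi'(4|z_{n+1}|)|\,(V_{n+1}-V_n)\sgn z_{n+1}.
$$
If $\chi'(4|z_{n+1}|)\ne0$, then $|z_{n+1}|\ge1/4$, and so
$$V_{n+1}\sgn z_{n+1}\ge L_{n+2}^4(3-2)\ge|V_n| .$$
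The last term of $\Omega$ is thus nonnegative, and $\Omega\ge L_{n+1}^4$. Since $|z_{n+1}(x)|\le1/2$, Lemma \ref{lem:Z} ii) gives $|\Omega\,\nabla'z_{n+1}|\ge1$.

Only the factors with $j\ge n+3$ contribute to $\nabla'\beta$. The remaining term is therefore at most
$$CL_{n+2}^4/L_{n+3}=C/L_{n+2}\le1/2,$$
provided that $L_0$ is large enough. Hence $|\nabla F(x)|\ge1$. \qed

\end{document}
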